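\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{A Torelli theorem for hyper-K\"ahler manifolds of type $A_{\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hattori classified the hyper-K\"ahler manifolds of type $A_\infty$ up to biholomorphisms which are both $\C^\times$-equivariant and symplectic. We remove the equivariance, and replace the symplectic condition by the condition that the cohomology class of the holomorphic symplectic form is preserved up to a scalar. For the manifolds which are not holomorphically convex we remove this condition too, and obtain their complete classification as complex surfaces. As an application, we determine the volume growth exponents of all metrics of type $A_\infty$ on a given holomorphic symplectic surface.
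\end{abstract}

\section{Introduction}

Anderson, Kronheimer and LeBrun \cite{AKL} found complete Ricci-flat K\"ahler surfaces with infinitely generated homology, and Goto \cite{G} realized them as hyper-K\"ahler quotients. They are called hyper-K\"ahler manifolds of type $A_\infty$. Such a manifold $X=X(\lambda)$ is determined by a countably infinite family $\lambda=(\lambda_n)_{n\in\I}$ of distinct points of ${\rm Im}\,\mathbb{H}=\R\times\C$ with $\sum_n(1+|\lambda_n|)^{-1}<\infty$. We call the points
\[
-\lambda_n=(t_n,a_n)\in\R\times\C
\]
the \emph{centres}. With the complex structure given by the factor $\R$, the surface $X$ has a holomorphic symplectic form $\omega$ and a $\C^\times$-action preserving $\omega$, with moment map $z:X\to\C$. Primes will denote the same objects for a second parameter $\lambda'$.

The orbit space $X/\C^\times$ has a natural partial order, and the known classification is stated in terms of it.

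\begin{thm}[{Hattori \cite[Theorem 1.3]{H2}}]\label{hattori}
The following are equivalent.
\begin{enumerate}
\item[(a)] Some $\C^\times$-equivariant biholomorphism $f:X\to X'$ satisfies $f^*\omega'=\omega$.
\item[(b)] Some order-preserving homeomorphism $X/\C^\times\to X'/\C^\times$ pulls $z'$ back to $z$ plus a constant.
\end{enumerate}
\end{thm}

This theorem can be used to construct isomorphisms. It does not show that two of these manifolds are different as complex, or as holomorphic symplectic, manifolds, since an isomorphism need not respect the actions. The purpose of this paper is to classify them without reference to the actions. The answer is expressed directly by the centres.

\begin{definition}\label{matching}
A set $\mathbf{J}\subset\I$ is \emph{locally finite} if $\{n\in\mathbf{J};\ |a_n|\le R\}$ is finite for every $R$. Let $\ep=\pm1$ and $c\in\C^\times$. An \emph{$(\ep,c)$-matching} from $\lambda$ to $\lambda'$ is a bijection $\sigma:\I\to\I'$ such that
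\begin{enumerate}
\item[(M1)] $a'_{\sigma(n)}=ca_n+b$ for some constant $b\in\C$;
\item[(M2)] if $a_n=a_m$ and $t_n<t_m$, then $\ep t'_{\sigma(n)}<\ep t'_{\sigma(m)}$;
\item[(M3)] the set $\{n\in\I;\ \ep\, t_n t'_{\sigma(n)}\le0\}$ is locally finite.
\end{enumerate}
\end{definition}

Our main result is the following Torelli theorem. It holds for all $\lambda$ and $\lambda'$.

\begin{thm}\label{main}
For each $\kappa\in\C^\times$ the following are equivalent.
\begin{enumerate}
\item[(i)] There is a biholomorphism $f:X\to X'$ with $f^*[\omega']=\kappa[\omega]$ in $H^2(X,\C)$.
\item[(ii)] For some $\ep=\pm1$ there is a biholomorphism $f:X\to X'$ with $f^*\omega'=\kappa\omega$ and $f(pg)=f(p)g^{\ep}$ for all $p\in X$, $g\in\C^\times$.
\item[(iii)] For some $\ep=\pm1$ there is an $(\ep,\ep\kappa)$-matching from $\lambda$ to $\lambda'$.
\end{enumerate}
In particular, $(X,\omega)\cong(X',\omega')$ if and only if condition (b) of Theorem \ref{hattori} holds for the pair $(\lambda,\lambda')$ or for the pair $(\lambda,-\lambda')$.
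\end{thm}

Conditions (M1) and (M2) describe the periods and the compact curves, as in Kronheimer's Torelli theorem for ALE spaces \cite{K}. Condition (M3) has no counterpart for finitely many centres, and it cannot be omitted (Corollary \ref{continuum}).

We shall see that $X$ is holomorphically convex exactly when $|a_n|\to\infty$. In all other cases, which include the examples of \cite[Section 6]{H2} with centres on a vertical line, no hypothesis on the map is needed.

\begin{thm}\label{nonconvex}
Suppose that $|a_n|$ does not tend to infinity. Then every biholomorphism $f:X\to X'$ satisfies $f^*[\omega']=\kappa[\omega]$ for some $\kappa\in\C^\times$. Hence $X$ and $X'$ are biholomorphic if and only if there is a matching from $\lambda$ to $\lambda'$.
\end{thm}

It is natural to ask whether Theorem \ref{nonconvex} also holds when $|a_n|\to\infty$. \emph{We do not settle this.} We prove it under a mild growth condition. Write $f^*\omega'=J_f\,\omega$, and let $d$ be the distance from a base point in the Ricci-flat metric. We say that $J_f$ has \emph{finite order} if $\log|J_f|\le C(1+d)^N$ for some $C$ and $N$.

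\begin{thm}\label{order}
Let $\lambda,\lambda'$ be arbitrary and let $f:X\to X'$ be a biholomorphism. If $J_f$ and $J_{f^{-1}}$ have finite order, then $J_f$ is constant. In particular there is a matching from $\lambda$ to $\lambda'$.
\end{thm}

In \cite[Theorem 1.2]{H2}, Hattori used Theorem \ref{hattori} to exhibit one complex surface with complete Ricci-flat K\"ahler metrics of every volume growth $r^\alpha$, $3<\alpha<4$. We show in Theorem \ref{growth} that every surface as in Theorem \ref{nonconvex} has this property. For the others we find exactly which exponents occur among the metrics of type $A_\infty$ with the given $\omega$.

The closest earlier work besides \cite{H2} is that of He and Xu \cite{HX}. Extending a method of LeBrun \cite{L}, they identify $X$ with the minimal resolution of a hypersurface $xy=p(z)$ when $|a_n|\to\infty$. They do not obtain a classification of the resulting surfaces. Proposition \ref{functions} below shows that their hypothesis is necessary for such a description.

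The proofs depend on the ring of holomorphic functions on $X$. If the surface is not holomorphically convex, this ring is $\mathcal{O}(\C)$ or $\mathcal{O}(\C^2)$, and the resulting canonical map to $\C$ or $\C^2$ recovers the centres up to a matching. If it is holomorphically convex, (M3) is automatic, and we recover the rest from the lattice $H_2(X,\Z)$.

Section 2 recalls the coordinates of \cite{H2}. We compute the holomorphic functions in Section 3 and discuss the periods in Section 4. Theorems \ref{main}, \ref{nonconvex} and \ref{order} are proved in Section 5, and Section 6 contains the applications.

\section{Hyper-K\"ahler manifolds of type $A_\infty$}

\subsection{The action and its orbits}

We use the following facts from \cite{AKL,G}; see also \cite[Section 2]{H1} and \cite[Sections 2--4]{H2}. The subgroup $S^1\subset\C^\times$ acts isometrically. Its hyper-K\"ahler moment map
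\[
\mu=(t,z):X\to\R\times\C
\]
is proper and surjective, and its fibres are the $S^1$-orbits. The fixed points of $\C^\times$ are the points $P_n=\mu^{-1}(t_n,a_n)$, and the action is free elsewhere.

By an \emph{orbit} we mean a free $\C^\times$-orbit. The orbits over $a\in\C$ are the preimages of the intervals into which the centres cut the line $\R\times\{a\}$. So the orbits and fixed points over $a$ are ordered by height. Along the curve $s\mapsto pe^s$, $s\in\R$, we have
\begin{equation}\label{flow}
\frac{dt}{ds}=\frac{c_1}{\Phi},\qquad \text{speed}=\frac{c_2}{\sqrt{\Phi}},\qquad
\text{where }\ \Phi=\frac14\sum_{n\in\I}\frac1{|\mu+\lambda_n|},
\end{equation}
and $c_1,c_2>0$ are universal constants.

Translating all centres does not change $X$. It does not affect Definition \ref{matching} either, because $\{n;\ |t_n|\le T\}$ is locally finite for each $T$. We may therefore assume that all $t_n$ and $t'_n$ are nonzero. Put
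\[
\I^{\pm}=\{n;\ \pm t_n>0\},\qquad m_\pm(a)=\#\{n\in\I^\pm;\ a_n=a\}\in\Z_{\ge0}\cup\{\infty\}.
\]
The \emph{index} of an orbit over $a$ is the number of centres over $a$ from $\I^+$ lying below it, minus the number from $\I^-$ lying above it. Each integer $k$ with $-m_-(a)\le k\le m_+(a)$ is the index of exactly one orbit over $a$.

\subsection{Holomorphic coordinates}

Let $X^0$ be the union of all orbits of index $0$. Let $X^{a,k}$ be obtained from $X^0$ by replacing the orbit over $a$ with the one of index $k$. We normalize $\omega$ to be twice the form used in \cite{H2}.

\begin{prop}[{\cite[Section 5.2]{H2}}]\label{charts}
The sets $X^{a,k}$ are open. There is a holomorphic function $w:X^0\to\C^\times$ with $w(pg)=g\,w(p)$ such that $u_{a,k}=w\,(z-a)^k$ extends to $X^{a,k}$ and
\[
(u_{a,k},z):X^{a,k}\to\C^\times\times\C
\]
is biholomorphic, for all $a$ and $k$. Moreover $\omega=w^{-1}dw\wedge dz$.
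\end{prop}

These charts cover the complement of the fixed points, and $X^0$ is dense in $X$. We also need coordinates at the fixed points.

\begin{lem}\label{fixed}
Let the orbit just above $P_n$ have index $k$, and put $a=a_n$. Then $u=u_{a,k}$ and $v=1/u_{a,k-1}$ extend to local coordinates centred at $P_n$, and $uv=z-a$.
\end{lem}

\begin{proof}
The centres form a closed discrete set. So for small $\delta$ there is no centre with $0<|z-a|<\delta$ and $|t|<|t_n|+\delta$. Hence a punctured neighbourhood of $P_n$ lies in $X^{a,k}\cup X^{a,k-1}$.

We have $uv=z-a$, where $u$ is holomorphic and nonzero on $X^{a,k}$, and $v$ is so on $X^{a,k-1}$. Thus both are holomorphic on the punctured neighbourhood, and they extend by Hartogs' theorem. They vanish at $P_n$ because their weights are $\pm1$. Finally $du\wedge dv=\omega$ is nonzero at $P_n$.
\end{proof}

The isomorphism $X(\lambda)\cong X(-\lambda)$ is noted in \cite[Section 2.2]{H2}. We record its effect on the action.

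\begin{lem}\label{reflection}
There is a biholomorphism $X(\lambda)\to X(-\lambda)$ which preserves $\omega$, changes $z$ to $-z$, and inverts the action.
\end{lem}

\begin{proof}
Put $w'=1/w$ and $z'=-z$. Then $u'_{-a,-k}=(-1)^k/u_{a,k}$, so this map extends to all the charts of Proposition \ref{charts}. At a fixed point it reads $(u',v')=\pm(v,-u)$.
\end{proof}

An $(\ep,c)$-matching from $\lambda$ to $\lambda'$ is the same thing as a $(-\ep,-c)$-matching from $\lambda$ to $-\lambda'$, or from $-\lambda$ to $\lambda'$. The product $\ep c$ does not change. By Lemma \ref{reflection} we are therefore free to reverse the sign of either parameter in the proofs below.

\section{Holomorphic functions}

We say that $\lambda$ is of \emph{class} $0$, $1$ or $2$ according to the number of the sets $\I^+,\I^-$ which are locally finite. Class $2$ means that $|a_n|\to\infty$.

If $\I^+$ is locally finite, choose an entire function $p_+$ with divisor $m_+$ and put $x=w\,p_+(z)$. By Proposition \ref{charts} and Hartogs' theorem, $x$ is holomorphic on $X$. It is nonzero on the highest orbit over each $a$, and it vanishes on all other orbits and at the fixed points. If $\I^-$ is locally finite, we define $y=p_-(z)/w$ in the same way. It is nonzero exactly on the lowest orbits.

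The next proof is an analytic form of the decomposition by weights familiar for affine $\C^\times$-surfaces \cite{FZ}.

\begin{prop}\label{functions}
\begin{enumerate}
\item[(1)] In class $0$, every holomorphic function on $X$ is an entire function of $z$.
\item[(2)] In class $1$, suppose that $\I^+$ is the locally finite set, and put $\rho=(x,z):X\to\C^2$. Then every holomorphic function on $X$ is the pullback of an entire function by $\rho$. The map $\rho$ is biholomorphic over $\C^\times\times\C$. The fibre $\rho^{-1}(0,a)$ is a curve with $m_+(a)+m_-(a)$ irreducible components, and is empty if this number is zero.
\item[(3)] $X$ is holomorphically convex if and only if $\lambda$ is of class $2$.
\end{enumerate}
Consequently the class is a biholomorphic invariant of $X$.
\end{prop}

\begin{proof}
Let $F\in\mathcal{O}(X)$. On $X^0$ it has a Laurent expansion $F=\sum_j w^j\phi_j(z)$ with entire $\phi_j$. Each term is holomorphic on all of $X$, since it equals
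\[
F_j(p)=\frac1{2\pi}\int_0^{2\pi}F(pe^{i\theta})e^{-ij\theta}\,d\theta .
\]
On $X^{a,k}$ we have $F_j=u_{a,k}^{\,j}\,\phi_j(z)(z-a)^{-jk}$. So ${\rm ord}_a\phi_j\ge jk$ for every index $k$ which occurs over $a$. For $j>0$ this gives ${\rm ord}_a\phi_j\ge j\,m_+(a)$. If $\I^+$ is not locally finite, then $\phi_j$ has infinitely many zeros, counted with multiplicity, in some compact disc. Hence $\phi_j=0$ for all $j>0$. In the same way $\phi_j=0$ for all $j<0$ if $\I^-$ is not locally finite. This proves (1).

For (2), the set $\{x\neq0\}$ is the union of the highest orbits. By Proposition \ref{charts}, $\rho$ maps it bijectively and locally biholomorphically onto $\C^\times\times\C$. On this set the Laurent series of $F$ in $x$ has no negative powers. So $F=\tilde F\circ\rho$ there for an entire function $\tilde F$, and the identity then holds on $X$. The irreducible components of $\rho^{-1}(0,a)$ are the closures of the orbits over $a$ other than the highest one. There is one just below each centre over $a$.

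For (3), suppose first that the class is not $2$. Then there are infinitely many $P_n$ with $a_n$ bounded. They form a closed discrete set, on which every holomorphic function is bounded, because $F(P_n)=\phi_0(a_n)$. Thus $X$ is not holomorphically convex.

In class $2$ we show that $(x,y,z):X\to\C^3$ is proper. Given $R$, choose $T$ with $|t_n|<T$ whenever $|a_n|\le R$. The set $K=\{t=T,\ |z|\le R\}\subset X$ is compact and $x$ has no zero on it. Every point with $t\ge T$ and $|z|\le R$ has the form $pg$ with $p\in K$ and $|g|\ge1$, and $|x(pg)|\ge|g|\min_K|x|$. So $\{t\ge T,\ |z|\le R,\ |x|\le R\}$ is compact. The function $y$ handles the region $t\le-T$, and the region $|t|\le T$, $|z|\le R$ is compact because $\mu$ is proper.

Finally, (3) distinguishes class $2$. Classes $0$ and $1$ are distinguished by the existence of two holomorphic functions $F,G$ with $dF\wedge dG\not\equiv0$.
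\end{proof}

\section{The homology lattice and the periods}

The preimage under $\mu$ of an embedded arc which joins two centres and avoids the others is a $2$-sphere. Such spheres generate the homology. Put
\[
L_{\I}=\Big\{\sum_n \gamma_ne_n\in\bigoplus_{n\in\I}\Z e_n;\ \sum_n\gamma_n=0\Big\},\qquad e_n\cdot e_m=-\delta_{nm},
\]
and let $\omega_1$ be the K\"ahler form. We use the following standard description \cite{AKL,G}. The manifold $X$ is simply connected, and $H_2(X,\Z)$ with its intersection form is identified with $L_\I$. A sphere joining $P_n$ and $P_m$ has class $\pm(e_n-e_m)$, and
\begin{equation}\label{periods}
\int_{e_n-e_m}\omega_1=c_3(t_n-t_m),\qquad \int_{e_n-e_m}\omega=c_4(a_n-a_m)
\end{equation}
with universal constants $c_3>0$ and $c_4\ne0$. The formulas (\ref{periods}) follow from the definition of the moment map by integrating first over the $S^1$-orbits.

The isometries of $L_\I$ have the same form as for the finite root lattices of type $A$.

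\begin{lem}\label{lattice}
For every isometry $\theta$ of $L_\I$ onto $L_{\I'}$ there are a sign $\ep$ and a bijection $\sigma:\I\to\I'$ with $\theta(e_n-e_m)=\ep(e_{\sigma(n)}-e_{\sigma(m)})$ for all $n,m$.
\end{lem}

\begin{proof}
The elements of square $-2$ are the $e_i-e_j$ with $i\ne j$. Two of them, $e_i-e_j$ and $e_k-e_l$, have product $-1$ exactly when one, and only one, of the equalities $i=k$, $j=l$ holds.

Fix $o\in\I$. The elements $\theta(e_n-e_o)$, $n\neq o$, have square $-2$ and pairwise products $-1$. They thus give distinct ordered pairs $(i,j)$, any two of which share their first or their second entry. If $(i,j)$ and $(i,l)$ both occur with $j\ne l$, then every other pair has first entry $i$, as its second entry cannot equal both $j$ and $l$. The same holds with the entries interchanged. So all the pairs have a common first entry or a common second entry.

Hence $\theta(e_n-e_o)=\ep(e_{\sigma(n)}-e_{\sigma(o)})$ with a fixed sign $\ep$ and an injective map $\sigma$. Since $\theta$ is surjective, so is $\sigma$.
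\end{proof}

\section{Biholomorphisms}

\subsection{The construction from a matching}

The following construction uses the gluing method of \cite[Section 5.3]{H2}.

\begin{prop}\label{construct}
If there is an $(\ep,c)$-matching from $\lambda$ to $\lambda'$, then there is a biholomorphism $f:X\to X'$ with $f(pg)=f(p)g^\ep$ and $f^*\omega'=\ep c\,\omega$.
\end{prop}

\begin{proof}
We may assume $\ep=1$. Put
\[
\delta(a)=\#\{n;\ a_n=a,\ t_n>0>t'_{\sigma(n)}\}-\#\{n;\ a_n=a,\ t_n<0<t'_{\sigma(n)}\}.
\]
By (M3), $\delta$ is a divisor on $\C$. Let $\varphi$ be a meromorphic function with this divisor.

An orbit over $a$ amounts to a cut of the ordered set of centres over $a$ having finitely many members of $\I^+$ below it and finitely many members of $\I^-$ above it. By (M2) and (M3), $\sigma$ therefore gives a bijection from the orbits over $a$ to the orbits over $a'=ca+b$. Moving one centre from $\I^+$ to $\I^-$ lowers the index of every cut by one. So this bijection takes index $k$ to index $k'=k-\delta(a)$.

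On the part of $X^0$ lying over the complement of the support of $\delta$, define $f$ by
\[
w'\circ f=w\,\varphi(z),\qquad z'\circ f=cz+b .
\]
For every $a$ and $k$ we then have
\[
u'_{a',k'}\circ f=u_{a,k}\,\psi(z),\qquad \psi(z)=c^{k'}\varphi(z)(z-a)^{-\delta(a)},
\]
and $\psi$ is holomorphic and nonzero near $a$. Thus $f$ extends to a biholomorphism between the parts of $X^{a,k}$ and $X'^{\,a',k'}$ over small discs around $a$ and $a'$. These extensions agree on overlaps by continuity, and they map each orbit bijectively onto the corresponding orbit.

In the coordinates of Lemma \ref{fixed} at $P_n$ and $P'_{\sigma(n)}$ the map is
\[
(u,v)\mapsto\big(u\,\psi(a+uv),\ c\,v/\psi(a+uv)\big),
\]
which is biholomorphic near the origin. So $f$ extends to a biholomorphism $X\to X'$. Equivariance and $f^*\omega'=c\,\omega$ are clear from the defining formula.
\end{proof}

\subsection{Maps preserving the fibres of $z$}

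\begin{prop}\label{fibres}
Let $f:X\to X'$ be a biholomorphism with $z'\circ f=cz+b$. Then for some $\ep=\pm1$ we have $f(pg)=f(p)g^\ep$ and $f^*\omega'=\ep c\,\omega$, and there is an $(\ep,c)$-matching from $\lambda$ to $\lambda'$.
\end{prop}

\begin{proof}
Let $\xi=w\,\partial/\partial w$ be the generator of the action, so that $\iota_\xi\omega=dz$. The critical points of $z$ are the $P_n$. Hence $f$ maps each fibre without fixed points onto such a fibre of $z'$. These fibres are copies of $\C^\times$, whose automorphisms are $w\mapsto\gamma w^{\pm1}$. So $f_*\xi=\pm\xi'$ along each of them.

All but countably many fibres are of this kind. The two analytic sets $\{f_*\xi=\xi'\}$ and $\{f_*\xi=-\xi'\}$ therefore cover $X'$, and one of them is all of $X'$. This gives $f(pg)=f(p)g^\ep$. Contracting $f^*\omega'=J_f\,\omega$ with $\xi$ gives $J_f=\ep c$.

To find the matching we may assume $\ep=1$. Define $\sigma$ by $f(P_n)=P'_{\sigma(n)}$. Then (M1) holds. An orbit lies just above $P_n$ if and only if $pg\to P_n$ as $g\to0$ for its points $p$, and just below $P_n$ if and only if $pg\to P_n$ as $g\to\infty$. So $f$ preserves the order of the orbits and fixed points in each fibre. This gives (M2).

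It also shows that $t_n$ and $t'_{\sigma(n)}$ have opposite signs exactly when $P'_{\sigma(n)}$ lies between the orbit of $f(X^0)$ and the orbit of $X'^{\,0}$ in its fibre. Fix $a\in\C$ and a point $p\in X^0$ over $a$. Let $k$ be the index of the orbit of $f(p)$, and put $a'=ca+b$. Since $X'^{\,a',k}$ is open and $f$ is equivariant, $f$ maps the part of $X^0$ over a small disc $\Delta$ around $a$ into $X'^{\,a',k}$. So the sign changes for exactly $|k|$ centres over $a$, and for none over $\Delta\setminus\{a\}$. Covering a compact disc by finitely many such discs proves (M3).
\end{proof}

\subsection{Surfaces which are not holomorphically convex}

\begin{prop}\label{class01}
Let $\lambda$ be of class $0$ or $1$, and let $f:X\to X'$ be any biholomorphism. Then there is an $(\ep,c)$-matching from $\lambda$ to $\lambda'$ such that $f^*[\omega']=\ep c\,[\omega]$.
\end{prop}

\begin{proof}
By Proposition \ref{functions}, $\lambda'$ has the same class as $\lambda$.

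In class $0$, both $z'\circ f$ and $z\circ f^{-1}$ are entire functions of the respective moment maps. These two entire functions are inverse to each other, hence affine, and Proposition \ref{fibres} applies.

In class $1$ we may assume that $\I^+$ and $\I'^{+}$ are locally finite. By Proposition \ref{functions} (2) there is a holomorphic map $\Psi:\C^2\to\C^2$ with $\rho'\circ f=\Psi\circ\rho$. The map obtained in the same way from $f^{-1}$ is inverse to $\Psi$, since $\rho$ and $\rho'$ have dense images. So $\Psi$ is an automorphism, and $f$ maps $\rho^{-1}(q)$ onto $\rho'^{-1}(\Psi(q))$ for every $q\in\C^2$.

The set $\C^\times\times\C$ consists exactly of those $q$ whose fibre is a single point. Thus $\Psi$ preserves it, and restricts to an automorphism of the complementary line:
\[
\Psi(0,z)=(0,cz+b).
\]
Counting the irreducible components of the fibres, we find that the number of centres of $\lambda$ over $a$ equals the number of centres of $\lambda'$ over $ca+b$.

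Over each point only finitely many centres lie above any given height, so the centres can be listed from the top downwards. Let $\sigma$ send the $j$-th centre over $a$ to the $j$-th centre over $ca+b$. Then (M1) and (M2) hold with $\ep=1$. The set in (M3) is contained in $\I^+\cup\sigma^{-1}(\I'^+)$, which is locally finite.

It remains to compare the forms. Since $\Psi$ is an automorphism preserving $\{x=0\}$, we can write $\Psi=(xe^{h},\psi)$ with entire functions $h$ and $\psi$. Then
\[
\Psi^*\Big(\frac{dx}{x}\wedge dz\Big)-c\,\frac{dx}{x}\wedge dz=\frac{\partial_z\psi-c}{x}\,dx\wedge dz+dh\wedge d\psi .
\]
The right hand side is holomorphic on $\C^2$, because $\psi(0,z)=cz+b$. It is therefore exact. Its pullback by $\rho$ is $f^*\omega'-c\,\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonconvex}]
Combine Propositions \ref{class01} and \ref{construct}.
\end{proof}

\subsection{The Torelli theorem}

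\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{construct} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. Let $f$ be as in (i).

Suppose that $\lambda$ is of class $0$ or $1$. Proposition \ref{class01} gives an $(\ep,c)$-matching with $\ep c\,[\omega]=\kappa[\omega]$. If $[\omega]\neq0$, then $c=\ep\kappa$. If $[\omega]=0$, all $a_n$ coincide by (\ref{periods}). In that case (M1) holds for every $c$ with a suitable $b$, and we may take $c=\ep\kappa$.

Suppose that $\lambda$ is of class $2$. The map $f$ preserves the orientation, so $f_*$ is an isometry of $L_\I$ onto $L_{\I'}$. Let $\ep$ and $\sigma$ be given by Lemma \ref{lattice}. From $f^*[\omega']=\kappa[\omega]$ and (\ref{periods}) we get
\[
\ep\,(a'_{\sigma(n)}-a'_{\sigma(m)})=\kappa\,(a_n-a_m),
\]
which is (M1) with $c=\ep\kappa$.

Next let $t_n<t_m$ be the heights of consecutive centres over one point. The closure of the orbit between them is a compact holomorphic curve. It has positive area, so by (\ref{periods}) its class is $e_m-e_n$. Its image under $f$ also has positive area, which means that $\ep(t'_{\sigma(m)}-t'_{\sigma(n)})>0$. Only finitely many centres lie between any two over the same point, so (M2) follows. Condition (M3) holds because $\I$ itself is locally finite. This proves (iii).

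The last assertion of the theorem follows from (i)$\Leftrightarrow$(ii) with $\kappa=1$, Lemma \ref{reflection} and Theorem \ref{hattori}.
\end{proof}

\subsection{Jacobians of finite order}

\begin{lem}\label{liouville}
Let $J$ be a nowhere vanishing holomorphic function on $X$ with $\log|J|\le C(1+d)^N$. Then $J$ is an entire function of $z$.
\end{lem}

\begin{proof}
We may measure $d$ from a fixed point of the action, so that $d$ is $S^1$-invariant. Let $p$ lie in a fibre of $z$ without fixed points, and follow the curve $pe^s$. Along it $|t|\to\infty$ as $|s|\to\infty$. Since $\I$ is infinite,
\[
|\mu|\,\Phi\ge\frac14\sum_n\frac{|\mu|}{|\mu|+|\lambda_n|}\longrightarrow\infty\qquad(|\mu|\to\infty).
\]
By (\ref{flow}), it follows that $\log(1+|t|)=o(|s|)$, and that the speed of the curve is $O((1+|t|)^{1/2})$. Hence $d(pe^s)\le e^{o(|s|)}$.

As $X$ is simply connected, $J=e^h$ with $h$ holomorphic. Write $h(pg)=\sum_j\gamma_jg^j$, and let $M(s)$ be the maximum of ${\rm Re}\,h(pg)$ on $|g|=e^s$. We have shown that $M(s)\le e^{o(|s|)}$. Taking Fourier coefficients of the nonnegative function $M(s)-{\rm Re}\,h$ on this circle gives
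\[
|\gamma_je^{js}+\overline{\gamma_{-j}}\,e^{-js}|\le2\,(M(s)-{\rm Re}\,\gamma_0)\qquad(j\ge1).
\]
Letting $s\to\pm\infty$, we find $\gamma_j=0$ for all $j\neq0$. So $J$ is constant on a dense set of fibres. It is therefore invariant, and thus an entire function of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
By Lemma \ref{liouville}, $J_f=\phi(z)$ and $J_{f^{-1}}=\chi(z')$ with entire functions $\phi$ and $\chi$. The chain rule gives $\phi(z)\,\chi(z'\circ f)=1$.

Suppose that $\phi$ is not constant. Then neither is $\chi$, so $z'\circ f$ takes values in a discrete set on each orbit, and is constant there. Thus $z'\circ f$ is an entire function of $z$. Likewise $z\circ f^{-1}$ is an entire function of $z'$. These two functions are mutually inverse, so they are affine. Proposition \ref{fibres} now shows that $J_f$ is constant, a contradiction.

Hence $J_f$ is constant, and Theorem \ref{main} provides the matching.
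\end{proof}

\section{Applications}

Suppose first that all centres lie on one vertical line. As an ordered set they form a copy of $\Z_{>0}$, $\Z_{<0}$ or $\Z$. By Theorem \ref{nonconvex} these parameters give exactly two complex surfaces. The first two cases give the surface used in \cite[Section 6]{H2}. The last gives a surface on which all holomorphic functions are functions of $z$.

In general the periods and the compact curves are far from determining the surface.

\begin{cor}\label{continuum}
There are continuum many pairwise non-biholomorphic manifolds of type $A_\infty$ which have no compact curves and whose holomorphic symplectic forms have the same periods.
\end{cor}

\begin{proof}
For a sequence of signs $(\ep_n)_{n\ge1}$ take the centres $(\ep_nn^2,1/n)$. By (\ref{periods}) the periods of $\omega$ do not depend on the signs. A compact irreducible curve would lie in a fibre of $z$ and join two fixed points. There is none, because the $a_n$ are distinct.

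An affine map preserving $\{1/n;\ n\ge1\}$ fixes the accumulation point $0$ and the point $1$ farthest from it. So it is the identity, and every matching has $\sigma={\rm id}$. Here the locally finite sets are the finite sets. By Theorem \ref{nonconvex}, two sequences of signs give biholomorphic surfaces exactly when they are eventually equal or eventually opposite. Each equivalence class of sequences is countable.
\end{proof}

We turn to the volume growth. Let $V_\lambda(r)$ be the volume of a geodesic ball of radius $r$ with fixed centre in $X(\lambda)$. We write $A\asymp B$ if $A/B$ stays between two positive constants for large values of the variable. By \cite[Theorem 1.1]{H1},
\begin{equation}\label{volume}
V_\lambda(r)\asymp r^2\,\tau_\lambda^{-1}(r^2),\qquad \tau_\lambda(R)=\sum_{n\in\I}\frac{R^2}{R+|\lambda_n|}.
\end{equation}
Put $\nu(R)=\#\{n;\ |a_n|\le R\}\in\Z_{\ge0}\cup\{\infty\}$.

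\begin{thm}\label{growth}
Let $3<\alpha<4$ and $\beta=(\alpha-2)/(4-\alpha)$. There is a parameter $\lambda'$ with $(X',\omega')\cong(X,\omega)$ and $V_{\lambda'}(r)\asymp r^\alpha$ if and only if
\begin{equation}\label{count}
\liminf_{R\to\infty}\ \nu(R)\,R^{-1/\beta}>0 .
\end{equation}
In particular, if $X$ is not holomorphically convex, then it carries a complete Ricci-flat K\"ahler metric of volume growth $r^\alpha$ for every $\alpha\in(3,4)$.
\end{thm}

\begin{proof}
Note that $\beta>1$. For a parameter $\lambda'$ put $N(R)=\#\{n;\ |\lambda'_n|\le R\}$ and $S(R)=\tau_{\lambda'}(R)/R$. By (\ref{volume}), $V_{\lambda'}(r)\asymp r^\alpha$ is equivalent to $S(R)\asymp R^{1/\beta}$.

We claim that this is equivalent to $N(R)\asymp R^{1/\beta}$. We always have $N(R)\le2S(R)$, so either condition implies $N(R)=O(R^{1/\beta})$. Summing over dyadic ranges of $|\lambda'_n|$ then gives
\[
S(R)\le N(MR)+C\,M^{1/\beta-1}R^{1/\beta}\qquad(M,R\ge1).
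\]
The choice $M=1$ gives $S(R)=O(R^{1/\beta})$. A large fixed $M$ turns a lower bound for $S$ into one for $N$. This proves the claim.

If $(X',\omega')\cong(X,\omega)$, then $a'_{\sigma(n)}=\pm a_n+b$ by Theorem \ref{main}. Hence $N(R)\le\nu(R+|b|)$, and (\ref{count}) is necessary.

Conversely assume (\ref{count}), and choose $C$ with $\nu(Ck^\beta)\ge k$ for all $k\ge1$. List $\I$ in order of nondecreasing $|\lambda_n|$. Inductively, let $n_k$ be the first element of the list which has not yet been chosen and satisfies $|a_{n_k}|\le Ck^\beta$. Such an element exists by the choice of $C$. Every element is chosen at some step, since it is eligible from some step on and has finitely many predecessors. Also, if $a_n=a_m$ and $|t_n|<|t_m|$, then $n$ is chosen before $m$.

Define $\lambda'$ by the centres $({\rm sgn}(t_{n_k})\,k^\beta,\ a_{n_k})$. They are distinct and $|\lambda'_{n_k}|\asymp k^\beta$. So $\lambda'$ is a parameter with $N(R)\asymp R^{1/\beta}$. The identity of $\I$ is a $(1,1)$-matching from $\lambda$ to $\lambda'$, and Proposition \ref{construct} gives $(X',\omega')\cong(X,\omega)$.

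If $X$ is not holomorphically convex, then $\nu(R)=\infty$ for large $R$, and (\ref{count}) holds for every $\beta$.
\end{proof}

The case left open can now be stated precisely. If two manifolds of type $A_\infty$ are biholomorphic although their centres admit no matching, then both are holomorphically convex. Moreover no biholomorphism $f$ between them takes $[\omega']$ to a nonzero multiple of $[\omega]$, and for each such $f$ one of $J_f$, $J_{f^{-1}}$ has infinite order. We do not know whether such a pair exists.

\end{document}
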